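\documentclass{amsart}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
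\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}

\title{Wild stabilizers in equivariant resolutions by smooth stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cW$ be a regular projective Deligne--Mumford stack with a $\Gm$-action, in positive or mixed characteristic $p$. We prove that every $p$-group contained in a stabilizer of $\cW$ in characteristic $p$ is contained in a stabilizer over the source of the action. As a consequence, an equivariant Deligne--Mumford resolution of a deformation to the normal cone is automatically tame. Over an algebraically closed field of characteristic $p$, functorial resolution by projective Deligne--Mumford stacks with arbitrary wild stabilizers therefore implies resolution by smooth varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

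Let $Y$ be a singular variety. In characteristic $0$, a smooth stack birational to $Y$ is often a better substitute for $Y$ than a smooth variety. Deligne--Mumford stacks allow short functorial resolution algorithms \cite{ATW, McQuillan}, and they resolve quotient singularities crepantly \cite{Yasuda}. The change of variables formula of Satriano and Usatine \cite{SU} extends the use of such models in motivic integration to Artin stacks.

One would like to make the same substitution in characteristic $p$. Kontsevich's theorem, that $K$-equivalent varieties have equal Hodge numbers, illustrates what is at stake: Annala, Satriano and Sundbo \cite{ASS} prove it in characteristic $p$ under the assumption that weak resolution of singularities holds. Deligne--Mumford stacks with stabilizers of order divisible by $p$ are a natural candidate for avoiding this assumption. They have far more freedom than tame stacks, and they occur naturally in de Jong's Galois alterations \cite{deJong}. This suggests two questions.
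\begin{enumerate}
\item\label{qOne} Is functorial resolution by wild Deligne--Mumford stacks a weaker statement than resolution by varieties?
\item\label{qTwo} Can a wild Deligne--Mumford stack be joined to a variety by a smooth Deligne--Mumford birational cobordism?
\end{enumerate}
We answer both questions negatively for projective stacks, in Theorem \ref{thmResolution} and Corollary \ref{corCobordism}. Both answers follow from Theorem \ref{thmMain}, which is unconditional and also holds in mixed characteristic.

\begin{remark}
Our results are obstructions. We do not prove resolution of singularities. Nor do we prove any new case of the central conjectures on $K$-equivalence, which concern Chow motives and derived categories. Resolution in characteristic $p$ has recently been announced; see \cite{Tian} and the hypotheses discussed in \cite{Zhang}. We make no use of these announcements.
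\end{remark}

\begin{remark}
Following a $\Gm$-action from one fixed point to the next is the method of Bia{\l}ynicki-Birula \cite{BB}. Its use in birational geometry is due to Morelli and W{\l}odarczyk, and the variety $M_Y$ below is the usual cobordism attached to a blow-up; see \cite{Wlodarczyk, AKMW}. That a $p$-group fixes a nonzero vector in characteristic $p$ is classical. Our contribution is to combine these ideas on a wild stack, where the stabilizer action need not be linearizable.
\end{remark}

\subsection{Conventions}

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $O$ be either $k$ or a complete discrete valuation ring of characteristic $0$ with residue field $k$. The stack $\cW$ is always algebraic, separated and of finite type over $O$, with finite inertia, and $W$ denotes its coarse space. A $\Gm$-action on $\cW$ is a morphism $\cM\to B\Gm$ with fiber $\cW$, and we write $\cM=[\cW/\Gm]$. It induces an action on $W$, since coarse spaces commute with flat base change. A function $f$ has \emph{degree} $e$ if $f(t\cdot x)=t^ef(x)$.

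We call $\cW$ \emph{linearized} if we are given an equivariant closed immersion $W\subset\bP^r_O$ for which the coordinates $z_0,\dots,z_r$ have degrees $a_0,\dots,a_r\in\Z$. When $O=k$ and $W$ is normal and projective, such an immersion exists by \cite[Corollary 1.6]{MFK}.

We consider the following condition.
\begin{itemize}
\item[$(*)$] At every geometric point of $\cW$ of characteristic $p$, the identity component of the stabilizer is diagonalizable.
\end{itemize}
Deligne--Mumford stacks satisfy $(*)$, and so do tame stacks in the sense of \cite{AOV}. By Nagata's characterization of linearly reductive group schemes, a stack satisfying $(*)$ is tame if and only if no stabilizer in characteristic $p$ contains $\Z/p$.

\subsection{Propagation of wild stabilizers}

Let $\cW$ be regular, connected and linearized. Then $W$ is integral. Let $a_{\min}$ be the least degree of a coordinate that does not vanish identically on $W$. The \emph{source} of $W$ is
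\[
F=W\cap\{z_j=0\text{ whenever }a_j>a_{\min}\}.
\]
On the dense open set where some coordinate of degree $a_{\min}$ is nonzero, $y\mapsto\lim_{t\to0}t\cdot y$ is a morphism onto $F$. Hence $F$ is the closure of the set of limits of general points.

\begin{theorem}\label{thmMain}
Let $\cW$ be a regular connected linearized stack satisfying $(*)$, and let $P$ be a finite $p$-group. If $P$ embeds in the stabilizer of a geometric point of $\cW$ of characteristic $p$, then $P$ embeds in the stabilizer of a $k$-point lying over $F$. In particular, if $\cW$ is tame over $F$, then $\cW$ is tame.
\end{theorem}

Neither assertion survives if $(*)$ is dropped; see Examples \ref{exOne} and \ref{exTwo}.

Say that $\cW$ is a \emph{cobordism} from a proper stack $\cX$ to a proper stack $\cY$ if it contains $\cX\times\bA^1$ and $\cY\times\bA^1$ as invariant open substacks. Here $\Gm$ acts trivially on $\cX$ and $\cY$, and with weights $1$ and $-1$ on the two affine lines.

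\begin{corollary}\label{corCobordism}
Let $\cW$ be as in Theorem \ref{thmMain}, and suppose it is a cobordism from $\cX$ to $\cY$. Then the same finite $p$-groups embed in the characteristic $p$ stabilizers of $\cX$ and of $\cY$. In particular, if $\cX$ is a scheme, then $\cW$ and $\cY$ are tame.
\end{corollary}

\subsection{Applications to resolution of singularities}

\begin{definition}
Let $M$ be an integral projective $O$-scheme with a $\Gm$-action. An \emph{equivariant stacky resolution} of $M$ is an equivariant morphism $\cW\to M$ from a regular connected linearized stack that is an isomorphism over the regular locus of $M$.
\end{definition}

A resolution procedure over $k$ that is functorial for smooth morphisms descends to $[M/\Gm]$. It therefore gives an equivariant stacky resolution, provided that its output has projective coarse space and that it leaves the smooth locus unchanged.

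For an integral closed subscheme $Y\subsetneq\bP^n_O$, set
\[
M_Y=\Bl_{Y\times\{0\}}(\bP^n_O\times\bP^1).
\]
Let $\Gm$ act on $M_Y$ through the action $t\cdot u=t^{-1}u$ on the affine coordinate of $\bP^1$.

\begin{theorem}\label{thmResolution}
Let $\cW\to M_Y$ be an equivariant stacky resolution satisfying $(*)$.
\begin{enumerate}[(a)]
\item\label{partTame} The stack $\cW$ is tame.
\item\label{partVariety} If $O=k$, then there is a birational morphism from a smooth projective variety onto $Y$ that is an isomorphism over the smooth locus of $Y$.
\end{enumerate}
\end{theorem}

Thus a functorial procedure can introduce wild stabilizers on $M_Y$ only if it also introduces connected stabilizers that are not diagonalizable, such as $\alpha_p$. The following problem remains.

\begin{question}
Can the equality of Hodge numbers of $K$-equivalent varieties be deduced from equivariant resolutions whose stabilizers are arbitrary finite group schemes?
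\end{question}

\section{Stabilizers and weights at a fixed point}

Throughout Sections 2--4, $\cW$ and $P$ are as in Theorem \ref{thmMain}. Let $\Sigma\subset W_k$ be the set of points at which $P$ embeds in the geometric stabilizer of $\cW$. This set is $\Gm$-invariant.

\begin{lemma}\label{lemClosed}
The set $\Sigma$ is closed.
\end{lemma}

\begin{proof}
Let $\cI$ be the inertia stack of $\cW_k$. The stack $\Hom(P,\cI)$ is closed in a fiber power of $\cI$, so it is finite over $\cW_k$. The injective homomorphisms form an open substack whose image is $\Sigma$. It suffices to show that this substack is stable under specialization.

Let $A$ be a discrete valuation ring over $k$, and let $\Spec A\to\cW_k$ be a morphism. Suppose that $P\to\cI(A)$ is injective on the generic fiber but not on the special fiber. Then some $g\in P$ of order $p$ specializes to the identity.

The schematic closure $\mathcal G$ of $\langle g\rangle$ in $\cI_A$ is a finite flat commutative group scheme of order $p$. Its special fiber is supported at the identity, so it is of multiplicative type by $(*)$. The Cartier dual of $\mathcal G$ then has \'etale special fiber, and is therefore \'etale. So the generic fiber $\Z/p$ of $\mathcal G$ is of multiplicative type. This is impossible in characteristic $p$.
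\end{proof}

Now let $w\in W(k)$ be fixed by $\Gm$, and let $x\in\cW(k)$ lie over it. Let $H$ and $G$ be the stabilizers of $x$ in $\cW$ and in $\cM$. Since $t\cdot x\cong x$ for all $t\in\Gm(k)$, we have an exact sequence
\[
1\to H\to G\to\Gm\to1.
\]
The group $T=(G_{\mathrm{red}})^0$ is smooth, connected, affine and one-dimensional, and it surjects onto $\Gm$. So it is a torus. We identify it with $\Gm$ in such a way that $T\to\Gm$ is $t\mapsto t^d$ with $d>0$.

\begin{lemma}\label{lemCentral}
The torus $T$ is central in $G$.
\end{lemma}

\begin{proof}
Because $k$ is perfect, $H=H^0\rtimes H_{\mathrm{red}}$. Conjugation by $T$ is trivial on $H^0$, by $(*)$ and the rigidity of diagonalizable groups. It preserves the constant group $H_{\mathrm{red}}$ because $T$ is smooth, and it is trivial there because $T$ is connected. Finally, $T$ and $H$ generate $G$ as an fppf sheaf.
\end{proof}

The reduced closed substack of $\cM$ lying over $w$ is the residual gerbe $BG$. Both $BG$ and $\cM$ are regular, so $BG\to\cM$ is a regular immersion. Let $\cJ$ be its ideal and let $N=(\cJ/\cJ^2)^\vee$. This is a representation of $G$. By Lemma \ref{lemCentral}, its $T$-weight spaces $N_j$ are subrepresentations.

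\begin{lemma}\label{lemCotangent}
The morphism $N^\vee\to L_{\cM/O}|_{BG}$ is an isomorphism on the part of each nonzero $T$-weight.
\end{lemma}

\begin{proof}
Its cone is $L_{BG/O}$. The cohomology of $L_{BG/k}$ is, up to a shift, that of the co-Lie complex of $G$, with $G$ acting by conjugation. The central subgroup $T$ acts trivially on it. The remaining contribution to $L_{BG/O}$ is pulled back from $L_{k/O}$ and also has weight zero.
\end{proof}

\begin{lemma}\label{lemNegative}
Let $\Spec R\subset W$ be an invariant affine open neighborhood of $w$. If $R$ contains a nonzero homogeneous element of negative degree, then $N_j\neq0$ for some $j<0$.
\end{lemma}

\begin{proof}
Let $f\in R$ be nonzero of degree $e<0$. On the corresponding open substack of $\cM$, it defines a section of a line bundle $\cL$ pulled back from $B\Gm$. Because $\cW$ is integral, this section is nonzero in every local ring of a smooth atlas.

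By Krull's intersection theorem, there is an $m$ such that $f$ lies in $\cJ^m\cL$ but not in $\cJ^{m+1}\cL$. Its image in
\[
\cJ^m\cL/\cJ^{m+1}\cL=\Sym^m(N^\vee)\otimes\cL|_{BG}
\]
is a nonzero polynomial function on $N$, of degree $de<0$ for the action of $T$. Such a function can exist only if $N$ has a negative weight.
\end{proof}

\section{Equivariant arcs with prescribed stabilizer}

We keep the notation of the previous section. The next proposition is the key step. An arbitrary $P$-fixed tangent vector need not extend to a $P$-fixed arc, because $P$ has higher cohomology. For a vector of extremal weight, all of the obstruction groups vanish.

\begin{proposition}\label{propArc}
Suppose that $w\in\Sigma$ and that $N$ has a negative weight. Let $b<0$ be the least weight of $N$, and give the variable $s$ degree $b$. Then there is an arc $\overline\gamma:\Spec k[[s]]\to W$ centered at $w$ with the following properties.
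\begin{enumerate}[(a)]
\item\label{arcSigma} It factors through $\Sigma$ with its reduced structure.
\item\label{arcDegree} If $f$ is a function of degree $e$ on an invariant affine neighborhood of $w$, then $\overline\gamma^*f$ is homogeneous of degree $de$.
\item\label{arcNonconstant} It is not the constant arc at $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an embedding $P\subset H(k)$. Since $T(k)$ has no $p$-torsion, Lemma \ref{lemCentral} gives a closed immersion $T\times P\to G$. For $m\geq0$, set
\[
\cD_m=\big[\Spec\big(k[s]/(s^{m+1})\big)\big/(T\times P)\big],
\]
where $P$ acts trivially and $s$ has degree $b$ for $T$. We have a representable morphism $\gamma_0:\cD_0\to BG\to\cM$. We will extend it to compatible morphisms $\gamma_m:\cD_m\to\cM$.

The ideal $I_m=(s^m)/(s^{m+1})$ of $\cD_{m-1}$ in $\cD_m$ is a sheaf on $\cD_0$. By \cite[Theorem 1.5]{Olsson}, the obstruction to extending $\gamma_{m-1}$ lies in $\Ext^1(L\gamma_0^*L_{\cM/O},I_m)$. When it vanishes, the isomorphism classes of extensions form a torsor under the corresponding $\Ext^0$. Taking $T$-invariants is exact, so Lemma \ref{lemCotangent} gives
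\begin{equation}\label{eqExt}
\Ext^i(L\gamma_0^*L_{\cM/O},I_m)=H^i(P,N_{mb}).
\end{equation}

For $m=1$, the retraction $\cD_1\to\cD_0$ provides an extension that factors through $BG$. The $p$-group $P$ acts on the nonzero $k$-vector space $N_b$, so it fixes a nonzero vector $v$. Let $\gamma_1$ be the translate of that extension by $v\in H^0(P,N_b)$. The induced map $\cJ/\cJ^2\to I_1$ is $v$, so $\gamma_1$ does not factor through $BG$.

For $m\geq2$ we have $mb<b$, and hence $N_{mb}=0$. All of the groups \eqref{eqExt} then vanish, and $\gamma_{m-1}$ extends to $\gamma_m$.

Next consider the composition $\cD_m\to\cM\to B\Gm$. On $\cD_0$ it is the line bundle of the character $(t,g)\mapsto t^d$. The groups $H^i(\cD_0,I_m)$ vanish for $m\geq1$, because $I_m$ has nonzero weight. So on every $\cD_m$ the composition is uniquely, and hence compatibly, isomorphic to the line bundle of that same character.

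We thus obtain compatible morphisms $\Spec k[s]/(s^{m+1})\to\cW$ that are equivariant for $T\to\Gm$. Each of them carries an action of $P$ by automorphisms. Formal objects of an algebraic stack and their morphisms are effective \cite[Tag 07X8]{Stacks}. So these morphisms come from an arc $\gamma:\Spec k[[s]]\to\cW$ with a homomorphism $P\to\operatorname{Aut}(\gamma)$. Let $\overline\gamma$ be the composition of $\gamma$ with $\cW\to W$.

The homomorphism from $P$ is injective at the closed point. Since the inertia is separated, it is injective at the generic point as well. This proves (\ref{arcSigma}), as $k[[s]]$ is reduced. Part (\ref{arcDegree}) is the equivariance just established.

Finally, suppose that $\overline\gamma$ is constant. Since $k[[s]]$ is reduced, the composition of $\gamma$ with $\cW\to\cM$ then factors through $BG$. This contradicts the choice of $\gamma_1$, which proves (\ref{arcNonconstant}).
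\end{proof}

\section{Propagation to the source}

\begin{proof}[Proof of Theorem \ref{thmMain}]
By hypothesis and Lemma \ref{lemClosed}, $\Sigma$ is a nonempty closed invariant subset of $W_k$. Let $a$ be the least degree of a coordinate that does not vanish identically on $\Sigma$. Choose such a coordinate $z_i$ of degree $a$, and a point $y\in\Sigma(k)$ with $z_i(y)\neq0$. Then
\[
w=\lim_{t\to0}t\cdot y
\]
is a fixed point in $\Sigma$. It satisfies $z_i(w)\neq0$, and $z_j(w)=0$ whenever $a_j\neq a$. If $a=a_{\min}$, then $w\in F$ and we are done. Assume therefore that $a>a_{\min}$.

Let $\Spec R=W\cap\{z_i\neq0\}$. The $O$-algebra $R$ is generated by the functions $f_j=z_j/z_i$, of degree $a_j-a$. Some coordinate of degree $a_{\min}$ is nonzero on the integral scheme $W$. So $R$ contains a nonzero homogeneous element of negative degree. By Lemma \ref{lemNegative}, Proposition \ref{propArc} applies at $w$ and gives an arc $\overline\gamma$.

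We compute the pullback of each $f_j$ along this arc.
\begin{itemize}
\item If $a_j<a$, then $f_j$ vanishes on $\Sigma$ by the choice of $a$. So $\overline\gamma^*f_j=0$ by Proposition \ref{propArc}(\ref{arcSigma}).
\item If $a_j\geq a$, then $\overline\gamma^*f_j$ is homogeneous of nonnegative degree by Proposition \ref{propArc}(\ref{arcDegree}). Since $s$ has negative degree, $\overline\gamma^*f_j$ is constant.
\end{itemize}
Thus $\overline\gamma$ is constant, which contradicts Proposition \ref{propArc}(\ref{arcNonconstant}). This proves the first assertion. The second is the case $P=\Z/p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corCobordism}]
The substack $\cX\times\{0\}$ is proper, and hence closed in $\cW$. It contains the limit as $t\to0$ of every point of the dense open substack $\cX\times\bA^1$. So it contains every point lying over the source. By Theorem \ref{thmMain}, a $p$-group that embeds in a characteristic $p$ stabilizer of $\cW$, and in particular of $\cY$, embeds in one of $\cX$. Inverting the action exchanges the roles of $\cX$ and $\cY$.
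\end{proof}

We end this section by showing that $(*)$ is needed. In both examples $O=k$.

\begin{example}\label{exOne}
Let $\alpha_p\rtimes\Gm$ act on $\bP^1$ by translation and scaling, and let $\cW=[\bP^1/\alpha_p]$. This stack is smooth, and its coarse space is $\bP^1$. Its source is the image of $0$, where the stabilizer is trivial. The stabilizer at $\infty$ is $\alpha_p$. So $\cW$ is tame over its source but is not tame.
\end{example}

\begin{example}\label{exTwo}
Let $u$ be the affine coordinate on $\bP^1$. Over $\bA^1$, consider the subgroup scheme $\{\delta^p=u^{p-1}\delta\}$ of $\mathbb G_a$. Using the coordinate $\delta/u$, glue it to the constant group $\Z/p$ over $\bP^1\setminus\{0\}$. The resulting finite flat group scheme is equivariant for the action that scales $u$ and $\delta$ with weight $1$. Its classifying stack over $\bP^1$ is smooth. The stabilizer is $\Z/p$ away from the source $u=0$, and it is $\alpha_p$ at the source.
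\end{example}

\section{Resolutions of the deformation to the normal cone}

We use the functorial destackification theorem of Bergh and Rydh \cite{BR} in the following form. Let $\cW$ be a smooth tame stack over $k$. Then there is a sequence of blow-ups along smooth centers and root constructions along smooth divisors after which the coarse space is smooth. The sequence is functorial for smooth stabilizer-preserving morphisms. In particular, it does not modify any open substack that is an algebraic space.

\begin{proof}[Proof of Theorem \ref{thmResolution}]
We first prove (\ref{partTame}). The scheme $M_Y$ is regular near $\bP^n_O\times\{\infty\}$, so $\cW\to M_Y$ is an isomorphism over a neighborhood of this closed subscheme. A general point has its limit there as $t\to0$. The source of $W$ is therefore contained in $\bP^n_O\times\{\infty\}$, where all stabilizers are trivial. By Theorem \ref{thmMain}, $\cW$ is tame.

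We now prove (\ref{partVariety}). By (\ref{partTame}), we may destackify $\cW$. The action and the projection $\Gm\times\cW\to\cW$ are both smooth and stabilizer-preserving. By functoriality, the centers are invariant and the action lifts at each step. Let $X$ be the final coarse space. It is a smooth projective variety with a $\Gm$-action. It has an equivariant morphism $X\to M_Y$ that is an isomorphism over the smooth locus of $M_Y$.

The strict transform of $Y\times\bP^1$ in $M_Y$ is isomorphic to $Y\times\bP^1$. Let $Y_0\cong Y$ be its fiber over $0$, and let $Y_0^\circ$ be the smooth locus of $Y_0$.

Near a smooth point of $Y$, choose local equations $h_1,\dots,h_c$ for $Y$ in $\bP^n$ that are part of a system of local coordinates. At the corresponding point of $Y_0^\circ$, the variety $M_Y$ is smooth, and $Y_0$ is cut out by the coordinates
\[
u,\quad h_1/u,\quad\dots,\quad h_c/u.
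\]
These have degrees $-1,1,\dots,1$. Hence $Y_0^\circ$ is an open subscheme of the fixed locus of $M_Y$, and so also of the fixed locus of $X$.

The fixed locus of a torus acting on a smooth variety is smooth \cite{Iversen}. The closure $\widetilde Y$ of $Y_0^\circ$ in $X$ is an irreducible component of the fixed locus, and is therefore smooth and projective. The morphism $X\to M_Y$ maps $\widetilde Y$ onto $Y_0$, and it is an isomorphism over a neighborhood of $Y_0^\circ$. Thus $\widetilde Y\to Y_0\cong Y$ is the required resolution.
\end{proof}

\begin{thebibliography}{AKMW02}

\bibitem[AKMW02]{AKMW} D. Abramovich, K. Karu, K. Matsuki and J. W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. 15 (2002).

\bibitem[AOV08]{AOV} D. Abramovich, M. Olsson and A. Vistoli, \emph{Tame stacks in positive characteristic}, Ann. Inst. Fourier 58 (2008).

\bibitem[ASS26]{ASS} T. Annala, M. Satriano and E. Sundbo, \emph{Grothendieck ring of varieties and at-the-characteristic numerical invariants}, arXiv:2610.02690.

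\bibitem[ATW24]{ATW} D. Abramovich, M. Temkin and J. W{\l}odarczyk, \emph{Functorial embedded resolution via weighted blowings up}, Algebra Number Theory 18 (2024).

\bibitem[BB73]{BB} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

\bibitem[BR19]{BR} D. Bergh and D. Rydh, \emph{Functorial destackification and weak factorization of orbifolds}, arXiv:1905.00872.

\bibitem[dJ97]{deJong} A. J. de Jong, \emph{Families of curves and alterations}, Ann. Inst. Fourier 47 (1997).

\bibitem[Ive72]{Iversen} B. Iversen, \emph{A fixed point formula for action of tori on algebraic varieties}, Invent. Math. 16 (1972).

\bibitem[McQ20]{McQuillan} M. McQuillan, with an appendix by G. Marzo, \emph{Very functorial, very fast, and very easy resolution of singularities}, Geom. Funct. Anal. 30 (2020).

\bibitem[MFK94]{MFK} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

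\bibitem[Ols06]{Olsson} M. Olsson, \emph{Deformation theory of representable morphisms of algebraic stacks}, Math. Z. 253 (2006).

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks project}.

\bibitem[SU21]{SU} M. Satriano and J. Usatine, \emph{A motivic change of variables formula for Artin stacks}, arXiv preprint, 2021.

\bibitem[Tia26]{Tian} C. Tian, \emph{Resolution of singularities in positive characteristic: Frobenius--Hasse towers and exceptional-history descent}, arXiv:2608.20066.

\bibitem[W{\l}o00]{Wlodarczyk} J. W{\l}odarczyk, \emph{Birational cobordisms and factorization of birational maps}, J. Algebraic Geom. 9 (2000).

\bibitem[Yas04]{Yasuda} T. Yasuda, \emph{Twisted jets, motivic measures and orbifold cohomology}, Compos. Math. 140 (2004).

\bibitem[Zha26]{Zhang} B. Zhang, \emph{Categorical motivic integration}, arXiv:2612.26371.

\end{thebibliography}

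\end{document}
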